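\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\hG}{\widehat G}
\newcommand{\hW}{\widehat W}
\newcommand{\hE}{\widehat E}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ev}{\mathrm{ev}}
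\newcommand{\gr}{\mathrm{gr}}

\title{Lusztig's strata and sheets,\\ from reductive groups to loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the strata defined by Lusztig in the loop group of a complex simple, simply connected group $G$ are the fibers of two semicontinuous invariants: the dimension of the affine Springer fiber, and the image of its total homology in the homology of the flag variety of $G$. The second invariant takes only finitely many values. It follows that these strata are locally closed, and that boundedly many of them have a given fiber dimension. The strata of $G$ are recovered through general lifts. For a connected reductive group in any characteristic, the image of the total homology of a Springer fiber is shown to be constant on strata and on sheets. Finally, we list the strata in the loop group of $SL_n$, and we prove that $SL_2$ is the only simple group whose loop strata are all unions of sheets.
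\end{abstract}

\section{Introduction}

When an algebraic group acts on a variety, the points whose orbit has a given dimension form a locally closed set, and its irreducible components are called sheets. They were studied in \cite{BK} for the adjoint action and in \cite{CE} for conjugation in a connected reductive group $G$. A basic problem is to decide which invariants of an orbit remain constant on a sheet.

One such invariant comes from \cite{L15}. For $g\in G$, the components of the Springer fiber $\cB_g$ span an irreducible Weyl group module $E_g$ in the homology of the flag variety $\cB$. Lusztig's strata are the fibers of $g\mapsto E_g$. Carnovale proved that in zero or good characteristic they are unions of sheets, and deduced that they are locally closed \cite[Theorem 2.1, Corollary 2.2]{C15}. She later removed the assumption on the characteristic \cite{C20}, and Costa Cesari dealt with disconnected groups \cite{CC}. Our first result, Theorem \ref{thm:finite}, extends the statement from the top degree to all degrees: in every characteristic, the whole image $\cH_g$ of $H_*(\cB_g)$ in $H_*(\cB)$ is constant on strata and on sheets. In good characteristic this can be deduced from a theorem of Kato \cite{Ka}, whose approach we adapt.

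This is the form of the statement that carries over to loop groups, which are our main subject. In \cite[\S6]{L15} Lusztig partitions the compact regular semisimple elements $g$ of a loop group according to the span $\hE_g$ of the components of the affine Springer fiber $\Fl_g$ in the homology of the affine flag variety. To our knowledge the questions answered in \cite{C15,C20,CC} have remained open for these strata. The arguments used there do not apply, because $\hE_g$ is in general reducible and is not given by truncated induction.

Our main result is Theorem \ref{thm:main}. Evaluation of loops maps the total homology of $\Fl_g$ onto a subspace $\hH_g$ of $H_*(\cB)$. We prove that the loop strata are exactly the fibers of
$$g\longmapsto(\dim\Fl_g,\ \hH_g),$$
that both entries are semicontinuous, and that $\hH_g$ takes only finitely many values, although $\dim\Fl_g$ is unbounded. In particular the loop strata are locally closed. On a general lift of $g\in G$ the two invariants are $\dim\cB_g$ and $\cH_g$, so the partition of $G$ is induced by that of the loop group.

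The proof uses Ng\^o's work on the Hitchin fibration \cite{Ngo} and Yun's parabolic version of it \cite{Y1,Y3}, by way of Proposition \ref{prop:key}. Part (2) of that proposition is a hard Lefschetz argument of the kind used in \cite{OY}. It is close to the recent theorem of Yun \cite{Y26} that the top cohomology of an affine Springer fiber contains a large part of the total cohomology of certain Springer fibers, and we claim no novelty for it. The additional ingredients are parts (1) and (3), on the rigidity and the finiteness of the classes of components. The occurrence of the modules $E_g$ in the top cohomology of affine Springer fibers is studied in \cite{Ch}.

In Section \ref{sec:A} we list the loop strata for $SL_n$; the numbers of components of the fibers in this type were computed in \cite{KT}. We then settle the literal analogue of Carnovale's theorem: it holds for the loop group of $SL_2$ and fails for every other simple group (Theorem \ref{thm:sheets}). Corollary \ref{cor:main} gives the statements that replace it.

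Loop groups are treated only over $\CC$. Outside type $A$ we do not list the finitely many spaces $\hH_g$. Remark \ref{rk:G2} shows that they need not be sums of spaces attached to strata of $G$.

\subsection{Notation}

In Section \ref{sec:finite}, $G$ is a connected reductive group over any algebraically closed field and cohomology is $\ell$-adic. From Section \ref{sec:loop} on, $G$ is simple and simply connected of rank $r$ over $\CC$, and coefficients are rational. We fix a maximal torus and a Borel subgroup $T\subset B$, with Weyl group $W$, and put $\cB=G/B$. The cap product is denoted by $\frown$.

For $g\in G$, let $\cB_g$ be its fixed locus in $\cB$, let $d_g=\dim\cB_g$, and let $\cH_g$ be the image of $H_*(\cB_g)\to H_*(\cB)$. The part of $\cH_g$ of degree $2d_g$ is $E_g$. By \cite[2.1--2.4]{L15}, it is an irreducible $W$-module which occurs once in $H_{2d_g}(\cB)$ and in no lower degree, and the class of $g$ has dimension $2\dim\cB-2d_g$. So $E_g$ determines, and is determined by, its isomorphism class.

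A map $x\mapsto V_x$ from a topological space to the subspaces of a finite-dimensional vector space is called {\em semicontinuous} if $\{x\mid f|_{V_x}\neq0\}$ is closed for every linear form $f$. Then, for every $V$, the set $\{x\mid V_x\supset V\}$ is closed and $\{x\mid V_x\subset V\}$ is open. We shall use the following consequence of proper base change: if $Y\to S$ is proper and $f\in H^*(Y)$, the set of $s\in S$ with $f|_{Y_s}\ne0$ is closed.

\section{Springer fibers along sheets}\label{sec:finite}

\begin{theorem}\label{thm:finite}
In any characteristic, $\cH_g=H^*(\cB)\frown E_g$ for every $g\in G$. Hence the strata are the fibers of the semicontinuous map $g\mapsto\cH_g$, and this map is constant on every sheet.
\end{theorem}
\pf The inclusion $\supset$ is the projection formula. Let $g=su$ be the Jordan decomposition. Each component of $\cB_s$ is a flag variety of $G^{s\circ}$, meets $\cB_g$ in the Springer fiber of $u$, and has cohomology a quotient of $H^*(\cB)$. So we may assume $g=u$. Put $d=d_u$. By duality we must show: if $f\in H^{2j}(\cB)$ is non-zero on $\cB_u$, then some multiple $f'f$ is non-zero in $H^{2d}(\cB_u)$.

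Let $\cS$ be the direct image of $\Ql$ under the Springer resolution of the unipotent variety $\mathcal U$. Its equivariant Ext algebra is the equivariant Borel--Moore homology of the Steinberg variety $Z$. It is spanned by the products of elements of $W$ with polynomials in the Chern classes of line bundles on $\cB$ (\cite{BM}, \cite[Chapter 8]{CG}). Springer fibers have no odd cohomology, by \cite[Theorem 24.8]{L86}, which holds in all characteristics by \cite{L12}. Thus the part of $Z$ over each unipotent class has no odd equivariant homology. It follows that every equivariant self-extension of $\cS$ on a $G$-stable open subset extends to $\mathcal U$.

Let $O$ be the class of $u$ and $U=\mathcal U\setminus(\overline O\setminus O)$. By parity, $\cS|_O$ is the direct sum of its shifted cohomology sheaves, which are semisimple local systems. As $f|_{\cB_u}$ is $G^u$-invariant, some equivariant morphism $\cS|_O\to\Ql[-2j]$ does not kill it. By \cite{BM}, the constant sheaf on $O$, placed in degree $2d$, is a summand of $\cS|_U$. Composing and extending, we get a morphism $\cS\to\cS[2d-2j]$ whose stalk at $u$ does not kill $f$. So $f''\,w(f)\neq0$ in $H^{2d}(\cB_u)$ for some $f''\in H^*(\cB)$ and $w\in W$. Restriction to $\cB_u$ is $W$-equivariant, so $f'=w^{-1}(f'')$ is as required.

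The map $g\mapsto\cH_g$ is semicontinuous because the $\cB_g$ form a proper family. On a sheet $d_g$ is constant, so $g\mapsto E_g$ is semicontinuous there. Its values are irreducible, so it is locally constant, hence constant.\qed

The closure of a stratum need not be a union of strata \cite[\S5]{C15}. The theorem bounds it in terms of $W$ alone: if $g$ lies in the closure of the stratum of $g'$, then $E_{g'}\subset H^*(\cB)\frown E_g$.

\section{Strata in a loop group}\label{sec:loop}

Let $\cO=\CC[[t]]$ and $F=\CC((t))$. Let $I\subset G(\cO)$ be the Iwahori subgroup over $B$, and $G_m$ the kernel of $G(\cO)\to G(\cO/t^m)$. We write $\Fl=G(F)/I$ and $\Gr=G(F)/G(\cO)$. Let $\hG$ be the set of regular semisimple $g\in G(F)$ whose fixed locus $\Fl_g$ is non-empty. Its dimension $\delta_g$ is finite \cite{KL}. Let $\hE_g\subset H_{2\delta_g}(\Fl)$ be the span of the classes of its components of that dimension. The {\em strata} of $\hG$ are the fibers of $g\mapsto(\delta_g,\hE_g)$.

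Let $\chi\colon G\to T/W\simeq\CC^r$ be the adjoint quotient. For $a\in\cO^r$ let $\nu(a)$ be the valuation of its discriminant. By Steinberg's section and the vanishing of $H^1(F,-)$ for tori \cite{St}, $\chi$ identifies the conjugacy classes in $\hG$ with $\{a\in\cO^r\mid\nu(a)<\infty\}$. We give this set the Zariski topology of the coefficients of the power series, and $\hG$ the inverse image topology. The {\em sheets} of $\hG$ are the irreducible components of the level sets of $\delta$. With $d_g$ in place of $\delta_g$, this is the definition of the sheets of $G$.

We recall some topology from \cite[Chapter 8]{PS}. Let $K$ be a compact form of $G$ with maximal torus $T_c\subset T$. Let $LK$ be its group of polynomial loops and $\Omega K$ the subgroup of based ones. Then
$$\Gr=\Omega K,\qquad \Fl=LK/T_c=\Omega K\times\cB .$$
The first projection is the natural map $p\colon\Fl\to\Gr$. The second is the evaluation $\ev\colon\Fl\to\cB$ at $t=1$. We regard $H^*(\Gr)$ and $H^*(\cB)$ as subrings of $H^*(\Fl)$. The latter is generated by the Chern classes $y_\xi$ of the line bundles attached to the characters $\xi$ of $T$.

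For a representation $V$ of $G$, the lattices $xV(\cO)$ with $x\in\Gr$ give a virtual bundle $[xV(\cO):V(\cO)]$, which is additive under multiplication of loops. Its Chern character consists of primitive classes, the double transgressions of the components of ${\rm ch}(V)$. Hence $H^*(\Gr)=\QQ[v_1,\ldots,v_r]$, with primitive generators
$$v_j=-{\rm ch}_{m_j}[xV_j(\cO):V_j(\cO)]$$
for suitable $V_j$. Here $1=m_1<m_2\le\cdots\le m_r$ are the exponents and $V_1=\mathfrak g$. The class $\Lambda=v_1$ is ample on $\Gr$. We define
$$\hH_g=\ev_*H_*(\Fl_g),\qquad \Theta(x)=\ev_*(e^\Lambda\frown x)\quad\mbox{for }x\in H_*(\Fl).$$
Since $G(F)$ acts trivially on $H_*(\Fl)$, both $\hE_g$ and $\hH_g$ depend only on $\chi(g)$.

\begin{theorem}\label{thm:main}
Let $G$ be simple and simply connected over $\CC$.
\begin{enumerate}
\item For $g\in\hG$, the map $\Theta$ is an isomorphism of $\hE_g$ onto $\hH_g$. The strata of $\hG$ are the fibers of $g\mapsto(\delta_g,\hH_g)$.
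\item The map $g\mapsto\hH_g$ takes only finitely many values on $\hG$.
\item The function $\delta$ is upper semicontinuous and the map $g\mapsto\hH_g$ is semicontinuous. Every stratum is the inverse image of a locally closed subvariety of $(\cO/t^M)^r$, for some $M$.
\item Let $g\in G$. For all $\tilde g$ in a dense open subset of $gG_1$, we have $\tilde g\in\hG$, $\delta_{\tilde g}=d_g$ and $\hH_{\tilde g}=\cH_g$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}. We prepare it with three lemmas.

The affine Weyl group $\hW=X_*(T)\rtimes W$ acts on $LK/T_c$ by right multiplication, with $W$ acting on the factor $\cB$ only. A simple reflection $s_i$ acts by the antipodal map on the {\em lines of type $i$}, that is, on the fibers of the corresponding $\PP^1$-bundle $\Fl\to\Fl^{(i)}$.

\begin{lemma}\label{lem:cycles}
Let $X\subset\Fl$ be a $G(\cO)$-stable Schubert variety which is a union of lines of type $i$ and on which $G_m$ acts trivially. Let $S\subset G(\cO)/G_m$ be a subvariety, and let $C$ be a closed irreducible subvariety of $Y=\{(h,x)\in S\times X\mid hx=x\}$. Let $\PP=C\times_{\Fl^{(i)}}\Fl$, with its diagonal section $\sigma\subset\PP$ and its natural map $q\colon\PP\to S\times X$.

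Then $s_i[C]=q_*[D]$ in the Borel--Moore homology of $S\times X$, for a divisor $D$ on $\PP$ with integer coefficients supported in $q^{-1}(Y)$. If $q^{-1}(Y)\neq\PP$, we may take $D$ effective, with $q^{-1}(Y)=\sigma\cup{\rm supp}\,D$. In particular, $\hE_g$ is $\hW$-stable.
\end{lemma}
\pf The classes of $\sigma$ and of its antipodal section add up to $c_1(\mathcal T)\frown[\PP]$, where $\mathcal T$ is the relative tangent bundle of $\PP\to C$. So any divisor $D$ with $\cO(\sigma+D)\simeq\mathcal T$ satisfies $s_i[C]=q_*[D]$. This settles the case $q^{-1}(Y)=\PP$.

In general, $h$ acts on the fiber of $\PP$ over $(h,x)$ and fixes the point on $\sigma$. Lift this projective transformation to the linear one with eigenvalue $1$ at that point. The vector fields defined by these endomorphisms form a section of $\mathcal T$ with zero set $q^{-1}(Y)$. If the section is non-zero, we write its divisor as $\sigma+D$. The last assertion, due to Lusztig, is the case where $S$ is a point.\qed

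For $x\in H_*(\Fl)$ we put $\Psi_x=\langle\exp(\sum_jb_jv_j),x\rangle\in\QQ[b_1,\ldots,b_r]$. This polynomial determines $p_*x$. For $x$ of degree $2\delta$, we have $\Psi_x\in\QQ b_1^\delta$ if and only if $p_*x$ is killed by all primitive classes of degree greater than $2$.

\begin{lemma}\label{lem:inj}
The map $\Theta$ is injective on
$$N_\delta=\{x\in H_{2\delta}(\Fl)\mid \Psi_{\lambda_*x}\in\QQ b_1^\delta\mbox{ for all }\lambda\in X_*(T)\}.$$
\end{lemma}
\pf A cocharacter $\lambda$ sends $(\omega,kT_c)$ to $(\omega\cdot k\lambda k^{-1},kT_c)$. So it fixes $H^*(\cB)$ and, the $v_j$ being primitive,
\begin{equation}\label{eq:lattice}
\lambda^*v_j=v_j+\ell_j(\lambda),\qquad \Theta(\lambda_*x)=e^{\ell_1(\lambda)}\frown\Theta(x).
\end{equation}
Here $\ell_j(\lambda)\in H^{2m_j}(\cB)$ is the pull-back of $v_j$ under $kT_c\mapsto k\lambda k^{-1}$, and it is additive in $\lambda$. This map is the projection of $\cB$ onto the $G$-orbit of $t^\lambda$ in $\Gr$, which is projective of positive dimension if $\lambda\ne0$. Since $\Lambda$ is ample, $\ell_1$ is injective. It therefore gives an isomorphism $X_*(T)\otimes\QQ\to H^2(\cB)$.

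Let $x\in N_\delta$ with $\Theta(x)=0$. By \eqref{eq:lattice}, $\Psi_{\lambda_*x}$ vanishes at $(1,0,\ldots,0)$, so it is zero. Thus the linear form $f\mapsto\langle f\exp(\sum b_jv_j),x\rangle$ on $H^*(\cB)\otimes\QQ(b_1,\ldots,b_r)$ vanishes on all the elements $\exp(\sum b_j\ell_j(\lambda))$. These span a subalgebra, and they are congruent to $1+b_1\ell_1(\lambda)$ modulo the square of the maximal ideal. So they span the whole algebra, and the form is zero. By the K\"unneth formula, $x=0$.\qed

\begin{lemma}\label{lem:jets}
For every $m$ there is $M$ with the following properties. If $\nu(\chi(g))\le m$ and $\chi(g')\equiv\chi(g)$ mod $t^M$, then $\Fl_{g'}$ is a translate of $\Fl_g$. On $\{\nu\le m\}$, the pair $(\delta_g,\hE_g)$ is a constructible function of $\chi(g)$ mod $t^M$. The same holds for the Lie algebra.
\end{lemma}
\pf Fix one of the finitely many conjugacy classes of maximal $F$-tori, represented by $T'$. Let $T'_b$ be the maximal bounded subgroup of $T'(F)$, and $L$ the lattice of values at $t$ of the cocharacters of $T'$ defined over $F$. There is a Schubert variety $X$ with $\Fl_g\subset LX$ for all $g\in T'_b$ such that $\nu(\chi(g))\le m$. This is the argument of \cite[\S\S2,3]{KL}. Over a splitting field, the Iwasawa decomposition bounds, in terms of $m$, the distance of a fixed point of $g$ in the building from the apartment of $T'$. A Galois-invariant point projects to a Galois-invariant point of the apartment, and $L$ acts cocompactly on these.

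Thus $\Fl_g=L(\Fl_g\cap X)$, and every component of $\Fl_g$ has a translate in $X$. The variety $\Fl_g\cap X$ depends only on the image of $g$ in a finite-dimensional quotient of $T'_b$. So the same holds for $\Fl_g$, and $(\delta_g,\hE_g)$ is a constructible function of that image. By Hensel's lemma, for $M$ large, every $a\equiv\chi(g)$ mod $t^M$ equals $\chi(g')$ for some $g'\in T'_b$ with the same image as $g$. We conclude by Chevalley's theorem. The proof for the Lie algebra is identical.\qed

\section{Components of affine Springer fibers}\label{sec:hitchin}

In this section $\gamma\in\mathfrak g(F)$ is regular semisimple and topologically nilpotent, with centralizer $T_\gamma\subset G(F)$. Its affine Springer fibers $\Fl_\gamma=\Fl_{\exp\gamma}$ and $\Gr_\gamma$ have the same pure dimension $\delta$. The group $T_\gamma$ has finitely many orbits on the components of $\Fl_\gamma$, and a single orbit on those of $\Gr_\gamma$ (\cite{KL}, \cite[\S\S3.10, 4.16]{Ngo}).

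\begin{proposition}\label{prop:key}
Let $C$ run through the irreducible components of $\Fl_\gamma$.
\begin{enumerate}
\item $\Psi_{[C]}\in\QQ b_1^\delta$.
\item The classes $\Theta[C]$ span $\ev_*H_*(\Fl_\gamma)$.
\item The subspaces $\QQ\,\Theta[C]$ belong to a finite set depending only on $G$.
\end{enumerate}
\end{proposition}

We use Higgs bundles on $\PP^1$ twisted by the divisor $2N\infty$, with $N$ large. By the Bertini argument of \cite[\S4.7]{Ngo}, we may choose a point $a$ of the Hitchin base such that:
\begin{itemize}
\item at $t=0$, it agrees with the invariants of $\gamma$ to the order required by Lemma \ref{lem:jets};
\item at $t=1$, the invariant of highest degree has a simple zero and the others vanish to order at least $2$;
\item elsewhere, it is transversal to the discriminant.
\end{itemize}
We may then assume that $\gamma$ is the value of the Kostant section at $a$. The local $\delta$-invariants of $a$ vanish away from $0$, so all Higgs fields over $a$ are regular away from $0$.

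Let $J_a$ be the regular centralizer and $\cP_a$ the Picard stack of $J_a$-torsors. The monodromy of the cameral cover at $1$ is a Coxeter element, whose fixed group in $T$ is $Z(G)$. So $a$ is anisotropic. For the same reason the automorphism groups of all Higgs bundles over $a$, and the group of global sections of the finite type N\'eron model of $J_a$, are equal to $Z(G)$ \cite[\S4.11]{Ngo}. We integrate over coarse spaces.

The stack $\cP_a$ is connected. Indeed, by \cite[\S4.10]{Ngo} a character of $\pi_0(\cP_a)$ is an element of the dual torus such that the Weyl group of its connected centralizer contains all local monodromies. A Coxeter element lies in no proper reflection subgroup, and the dual group is adjoint, so this element is trivial.

Let $\cA$ be the open neighbourhood of $a$ consisting of the anisotropic points with connected Picard stack and $\delta$-invariant at most $\delta$. For $N$ large, the locus in $\cA$ with $\delta$-invariant $i$ has codimension at least $i$ \cite[5.7.2]{Ngo}. Let $\cM\to\cA$ be the Hitchin fibration. Let $\pi\colon\cM^{par}\to\cA\times\PP^1$ be the parabolic one, in which a point of $\PP^1$ and a compatible Borel reduction at that point are added. We use three known facts.
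\begin{itemize}
\item[(H1)] Both maps are proper and flat, of the same relative dimension $n$, and their sources are smooth Deligne--Mumford stacks. The fibers of the first are reduced and irreducible (\cite[\S\S4.14, 4.16, 6.1]{Ngo}, \cite{Y1}).
\item[(H2)] (Support theorem.) $R\pi_*\QQ\simeq\bigoplus_kP_k[-k]$, where $P_k$ is the intersection complex extending the local system $R^k\pi_*\QQ$ from a dense open subset. See \cite[\S7]{Ngo} and \cite[Theorem A and \S2.2]{Y3}; there are no endoscopic summands because the Picard stacks are connected.
\item[(H3)] (Product formula.) Let $\cP^{(m)}$, $m\geq1$, be the algebraic group of $J_a$-torsors trivialized modulo $t^m$ at $0$, and let $\iota\colon T_\gamma\to\cP^{(m)}$ be given by regluing at $0$. Let $(Y,M_Y)$ be $(\Gr_\gamma,\cM_a)$ or $(\Fl_\gamma,\cM^{par}_{a,0})$. Then $J_a(\cO)$ acts trivially on $Y$, and modification at $0$ is a surjection $\mu\colon\cP^{(m)}\times Y\to M_Y$ whose fibers are the orbits of $T_\gamma$, acting by $\tau(q,x)=(q\,\iota(\tau)^{-1},\tau x)$ (\cite[\S4.15]{Ngo}, \cite{Y1}).
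\end{itemize}

Let $\mathcal E$ be the universal bundle, and let $\tilde v_j=-{\rm ch}_{m_j}R\Gamma(\PP^1,\mathcal E\times^GV_j)\in H^*(\cM)$. The Borel reduction defines classes $y_\xi$ on $\cM^{par}$.

The next computation is modelled on \cite[\S5.1]{dCHM}.

\begin{lemma}\label{lem:general}
A general fiber of $\pi$ consists of $|W|$ copies of an abelian variety $\cM_{a'}$. On it, $\tilde v_1$ is ample, $\tilde v_j=0$ for $j>1$, and $y_\xi=0$ for all $\xi$.
\end{lemma}
\pf For general $a'$ the cameral curve $\Gamma$ is smooth and connected, $M=\cM_{a'}$ is an abelian variety, and all its Higgs fields are everywhere regular. So $\mathcal E$ has a canonical Borel reduction on $M\times\Gamma$, with associated line bundles $\mathcal L_\xi$. The map $M\to\prod_\alpha{\rm Pic}(\Gamma)$ given by the roots is finite \cite[\S\S2.4, 4.6, 4.7]{Ngo}.

The class $y_\xi$ is the K\"unneth component of $c_1(\mathcal L_\xi)$ in $H^2(M)$. It can be computed at any unramified point of $\Gamma$, and moving that point by $w$ replaces $\xi$ by $w^{-1}\xi$. So it is a $W$-invariant linear function of $\xi$, hence zero. Therefore any product of three classes $c_1(\mathcal L_\xi)$ vanishes, and any product of two lies in $H^2(M)\otimes H^2(\Gamma)$. By the Grothendieck--Riemann--Roch theorem, $\tilde v_j=0$ when $m_j\ge2$. By the same theorem, $|W|\tilde v_1=-\frac12\sum_\alpha\int_\Gamma c_1(\mathcal L_\alpha)^2$. This is the sum over the roots of the pull-backs of the theta class, so it is ample.\qed

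Let $T_b$ be the maximal bounded subgroup of $T_\gamma$, and $T_b^\circ$ its identity component. The index $[T_b:T_b^\circ]$ is at most $\kappa=\max_{w\in W}|\pi_0(T^w)|$.

\begin{lemma}\label{lem:product}
There are a polynomial $\Psi_0\in\QQ[b_1,\ldots,b_r]$ and an integer $e_0>0$ such that the following holds for both choices of $Y$. The components of $M_Y$ are varieties $Z_C$ indexed by the $T_\gamma$-orbits of components $C$ of $Y$. There are integers $e_C$ with $e_0\le e_C\le\kappa e_0$ such that, for every polynomial $f$ in the $y_\xi$,
\begin{equation}\label{eq:product}
e_C\int_{Z_C}f\exp\Big(\sum b_j\tilde v_j\Big)=\Psi_0\int_Cf\exp\Big(\sum b_jv_j\Big).
\end{equation}
\end{lemma}
\pf Fix representatives $C$ of the orbits and take $m$ large. Let $Q$ be the identity component of $\cP^{(m)}$. Since the $\delta$-invariant of $a$ is concentrated at $0$, the quotient $A=Q/\iota(T_b^\circ)$ is an abelian variety of dimension $n-\delta$ \cite[\S\S4.8, 4.9]{Ngo}. The maximal compact subgroup of $Q$ maps onto $A$. So it contains a real torus $\Sigma$ for which $\Sigma\to A$ is a finite covering. Let $e_0$ be its degree, and orient $\Sigma$ by means of it.

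As $\cP_a$ is connected, $\cP^{(m)}=\Sigma\cdot\iota(T_b^\circ)\cdot\iota(J_a(\cO))$. The groups $T_b^\circ$ and $J_a(\cO)$ preserve $C$. So
$$Z_C:=\mu(\cP^{(m)}\times C)=\mu(Q\times C)=\mu(\Sigma\times C)$$
is irreducible and closed. By (H3) these sets cover $M_Y$, and none is contained in another.

We compute the degree of $\mu\colon\Sigma\times C\to Z_C$. The stabilizer $T_C$ of $C$ lies between $T_b^\circ$ and $T_b$. The kernel of $\iota$ on $T_b$ is generated by a subgroup of $J_a(\cO)$ and by the global sections $Z(G)$ of the N\'eron model, so it acts trivially on $Y$. If $x\in C$ lies on no other component of $Y$, then $\tau x\in C$ forces $\tau\in T_C$. By (H3), the fiber through any point $(s,x)$ then has
$$e_C=|\Sigma\cap\iota(T_C)|$$
elements, and $e_0\le e_C\le\kappa e_0$. Locally on $A$, choose a holomorphic section $\sigma$ of $Q\to A$. A branch of $\Sigma$ has the form $z\mapsto\sigma(z)\iota(\tau(z))$ with $\tau(z)\in T_b^\circ$, and on it $\mu$ becomes $(z,x)\mapsto\mu(\sigma(z),\tau(z)x)$. This is an orientation-preserving homeomorphism followed by a holomorphic map. So $\dim Z_C=n$ and the degree is $e_C$.

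On $Q\times C$ the bundle $\mu(q,x)$ is the modification by $x$ of the twist $\mathcal E_q$ of the Kostant bundle. For $m$ large, the level structure gives an identity in $K$-theory:
$$R\Gamma(\mu(q,x)\times^GV_j)=R\Gamma(\mathcal E_q\times^GV_j)+[xV_j(\cO):V_j(\cO)].$$
So $\mu^*\tilde v_j=u_j+v_j$, with $u_j\in H^*(Q)$ independent of $Y$ and $C$. Also $\mu^*y_\xi=y_\xi$. Thus \eqref{eq:product} holds with $\Psi_0=\int_\Sigma\exp(\sum b_ju_j)$.\qed

\noindent{\bf Proof of Proposition \ref{prop:key}.} Let $C_0$ be a component of $\Gr_\gamma$, so that $Z_{C_0}=\cM_a$. Every $p_*[C]$ is an integer multiple of $[C_0]$ in $H_*(\Gr)$.

1. By (H1) the integral of $\exp(\sum b_j\tilde v_j)$ is the same over all fibers of $\cM\to\cA$. By Lemma \ref{lem:general} it equals $c\,b_1^n$ with $c>0$. So \eqref{eq:product} gives
\begin{equation}\label{eq:ufd}
\Psi_0\,\Psi_{[C_0]}=e_{C_0}\,c\,b_1^n .
\end{equation}
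By unique factorization both factors are non-zero multiples of powers of $b_1$. This proves the claim, and shows that $\Psi_0(1,0,\ldots,0)\neq0$.

2. The classes $\Theta[C]$ lie in $\ev_*H_*(\Fl_\gamma)$. Let $f$ be a polynomial in the $y_\xi$, not necessarily homogeneous, which is non-zero on $\Fl_\gamma$. We must find $C$ with $\int_Cfe^\Lambda\neq0$. The class $f$ is non-zero in $H^*=H^*(\cM^{par}_{a,0})$, since its pull-back to $\Fl_\gamma$ is. By \eqref{eq:product}, it suffices to show that $f\exp(\tilde v_1)$ has a non-zero component in $H^{2n}$.

Let $\cF_k$ be the perverse filtration of $H^*$. Thus $\gr_kH^i$ is the cohomology in degree $i-k$ of the stalk of $P_k$, and $1\in\cF_0$. A class in $H^2(\cM^{par})$ maps $\cF_k$ to $\cF_{k+2}$ and induces a morphism $P_k\to P_{k+2}$. By (H2), this morphism is determined by its effect on a general fiber. So Lemma \ref{lem:general} gives $y_\xi\cF_k\subset\cF_{k+1}$ and, by the hard Lefschetz theorem for abelian varieties,
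$$\tilde v_1^{\,n-k}\colon\gr_kH^i\stackrel{\sim}{\longrightarrow}\gr_{2n-k}H^{i+2n-2k}\qquad(k\le n).$$
As $H^*$ vanishes above degree $2n$, it follows that $\cF_{j-1}H^{2j}=0$ for $j\le n$.

Write $f=\sum f_i$ with $f_i\in H^{2i}$, and let $j$ be minimal with $f_j\ne0$. We have $f_i\in\cF_i$, so $f_i\tilde v_1^{\,n-i}\in\cF_{2n-i}$. Moreover $f_j$ is non-zero in $\gr_j$, so $f_j\tilde v_1^{\,n-j}$ is non-zero in $\gr_{2n-j}$. Hence $\sum_{i\ge j}f_i\tilde v_1^{\,n-i}/(n-i)!\neq0$.

3. Consider the polynomial on $X_*(T)\otimes\mathbb R$ given by
$$\varphi_C(\lambda)=\int_Ce^{\Lambda+\ell_1(\lambda)}\Big/\int_{C_0}e^\Lambda .$$
It has degree at most $\dim\cB$, and it determines $\QQ\,\Theta[C]$. For $\lambda\in X_*(T)$, Lemma \ref{lem:cycles} shows that $\lambda_*[C]$ is an integer combination of components of $\Fl_\gamma$. So $p_*\lambda_*[C]\in\mathbb Z[C_0]$, and $\varphi_C(\lambda)\in\mathbb Z$ by \eqref{eq:lattice}.

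Let $\sum m_C[Z_C]$, with $m_C\geq1$, be the fundamental cycle of $\cM^{par}_{a,0}$. By (H1) and Lemma \ref{lem:general}, the integral of $\exp(\tilde v_1+\ell_1(\lambda))$ over it is $|W|c$ for every $\lambda$. By \eqref{eq:product} and \eqref{eq:ufd}, this says that
$$\sum_C m_C\,\frac{e_{C_0}}{e_C}\,\varphi_C(\lambda)=|W| ,$$
the sum being over the orbits of components. The $\lambda$ for which $\Lambda+\ell_1(\lambda)$ is ample on $\Fl$ form a non-empty open set which depends only on $G$. On it all terms of the sum are positive, so $0<\varphi_C\le\kappa|W|$ there. The integer-valued polynomials of degree at most $\dim\cB$ form a lattice, and only finitely many of them satisfy this bound.\qed

\section{Loop strata are locally closed}\label{sec:proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.} Up to conjugation, $g=su\in I$, where $s\in T$ commutes with the pro-unipotent element $u$. Then $\Fl_g=\Fl_s\cap\Fl_u$. Let $H_1\times\cdots\times H_l$ be the simply connected cover of the derived group of $G^s$, with simple factors $H_i$. Each component of $\cB_s$ is identified with $\prod\cB(H_i)$ and gives an embedding $j\colon\prod\Fl(H_i)\to\Fl$. By the Bruhat decomposition, every connected component of $\Fl_s$ is a translate, by some $t^\lambda$, of the image of such a $j$. Taking logarithms, we see that $\Fl_g$ is a disjoint union of translates of varieties
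\begin{equation}\label{eq:pieces}
j(\Fl_{\gamma_1}\times\cdots\times\Fl_{\gamma_l}),
\end{equation}
with $\gamma_i$ as in Section \ref{sec:hitchin} for $H_i$. In particular $\hH_g\subset\cH_s$. By the dimension formula \cite{Be}, all these varieties have the same dimension, and
\begin{equation}\label{eq:dim}
2\delta_g=\nu(\chi(g))-(r-r_g),
\end{equation}
where $r_g$ is the split rank of the centralizer of $g$.

Topologically, $j$ is the product of a homomorphism of based loop groups and of an embedding of flag varieties. So it commutes with $p$ and $\ev$, it pulls primitive classes back to primitive classes, and $j^*\Lambda=\sum c_i\Lambda_{H_i}$ with $c_i>0$. On classes of degree $2\delta$, replacing $\Lambda$ by $c\Lambda$ multiplies the component of degree $2k$ of $\Theta$ by $c^{\delta-k}$. This does not affect Proposition \ref{prop:key}(2), since $\ev_*H_*(\Fl_\gamma)$ is graded. Only finitely many maps $j$ occur as $s$ varies. By the K\"unneth formula, the three assertions of Proposition \ref{prop:key} therefore hold for $\Fl_g$.

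1. By the first assertion and Lemma \ref{lem:cycles}, $\hE_g\subset N_{\delta_g}$. By the second, $\Theta(\hE_g)=\hH_g$. Lemma \ref{lem:inj} shows that $\Theta$ is injective on $\hE_g$ and that $\hE_g=N_{\delta_g}\cap\Theta^{-1}(\hH_g)$. So, for given $\delta_g$, the spaces $\hE_g$ and $\hH_g$ determine each other.

2. This follows from the second and third assertions.

3. Fix $m$, and let $M>m$ be as in Lemma \ref{lem:jets}. The open set $\{\nu\le m\}$ is the inverse image of an open set $V\subset(\cO/t^M)^r$. By Lemma \ref{lem:jets} and part 1, $\delta$ and $\hH$ are constructible functions on $V$. Represent the points of $V$ by polynomials of degree less than $M$, and apply Steinberg's section to obtain an algebraic family $(g_a)_{a\in V}$ in $\hG$.

For a Schubert variety $X$, the varieties $\Fl_{g_a}\cap X$ form a proper family. So the conditions $\dim(\Fl_{g_a}\cap X)\geq k$ and $f|_{\Fl_{g_a}\cap X}\ne0$, for $f\in H^*(\cB)$, are closed. Letting $X$ grow, we see that the constructible sets $\{\delta\ge k\}$ and $\{f|_{\hH}\neq0\}$ are countable unions of closed sets. They are therefore closed, because an irreducible complex variety is not a countable union of proper closed subsets. This gives semicontinuity. By \eqref{eq:dim}, a stratum lies in $\{\nu\le2\delta+r\}$, and the last claim follows.

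4. Put $d=d_g$. Every $\tilde g\in gG_1\cap\hG$ has $\cB_g\subset\Fl_{\tilde g}$, so $\delta_{\tilde g}\geq d$ and $\hH_{\tilde g}\supset\cH_g$. By part 3, equality holds on an open set. To see that it is non-empty, we prove the opposite inequalities for a very general $\tilde g$. Such an element is regular semisimple.

Let $X$ be a $G(\cO)$-stable Schubert variety. Let $S=gG_1/G_m$, an affine space, and let $Y\subset S\times X$ be the fixed locus, as in Lemma \ref{lem:cycles}. The $G(\cO)$-orbits in $X$ are the $O_w=G(\cO)wI/I$, with $w$ minimal in $Ww$. The map $\rho\colon O_w\to\cB$, $hwI\mapsto h(0)B$, has the $G_1$-orbits as its fibers. So $Y\cap(S\times O_w)$ is fibered over $\cB_g$, and each fiber is a bundle over a $G_1$-orbit with cosets of the stabilizers as fibers. Thus the fibers are irreducible of dimension $\dim S$. It follows that $\dim Y=\dim S+d$. The components of this dimension are the closures $Y_{w,c}$ of the inverse images of the $d$-dimensional components $c$ of $\cB_g$.

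As $S$ is an affine space, we may regard $[Y_{w,c}]$ as a class in $H_{2d}(X)$. We claim that it lies in the $\hW$-module $E$ generated by $E_g\subset H_{2d}(\cB)\subset H_{2d}(\Fl)$. For $w=1$ we have $Y_{1,c}=S\times c$. Otherwise write $w=w's_i>w'$. The line of type $i$ through a point $x'\in O_{w'}$ consists of $x'$ and of an affine line in $O_w$. This affine line is an orbit of the stabilizer of $x'$ in $G_1$, because the root subgroup of $w'\alpha_i$ lies in $G_1$. So $\rho$ is constant on the line, and the line is not fixed pointwise by all lifts of $g$ fixing $x'$. Moreover, a lift fixing a point of the affine line also fixes $x'$. Lemma \ref{lem:cycles}, applied to $Y_{w',c}$ in $S\times\overline{O_w}$, now gives
$$s_i[Y_{w',c}]=k\,[Y_{w,c}]+\sum_{w''<w}k_{w'',c''}[Y_{w'',c''}],\qquad k>0 .$$
The claim follows by induction on $w$.

For general $\tilde g\in S$, the variety $\Fl_{\tilde g}\cap X$ has dimension $d$, and each of its components of dimension $d$ is a component of the fiber of some $Y_{w,c}$ dominating $S$. Monodromy permutes the components of this fiber transitively, so their classes are all equal to the same rational multiple of $[Y_{w,c}]$. Letting $X$ grow, we get $\delta_{\tilde g}=d$ and $\hE_{\tilde g}\subset E$ for very general $\tilde g$. Finally, $\Theta$ is the identity on $H_*(\cB)$, so part 1 and \eqref{eq:lattice} give $\hH_{\tilde g}\subset\Theta(E)\subset H^*(\cB)\frown E_g\subset\cH_g$.\qed

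\begin{corollary}\label{cor:main}
\begin{enumerate}
\item The strata of $\hG$ are locally closed. The number of strata with a given $\delta$ is bounded in terms of $G$ alone.
\item Two elements of $G$ lie in the same stratum if and only if their general lifts lie in the same stratum of $\hG$.
\item Every stratum of $\hG$ is a union of connected components of a level set of $g\mapsto(\delta_g,\dim\hE_g)$.
\item The image $p_*\hE_g\subset H_*(\Gr)$ is a line depending only on $\delta_g$. In particular it is constant on sheets.
\end{enumerate}
\end{corollary}
\pf The first two statements follow at once from Theorems \ref{thm:finite} and \ref{thm:main}. The third holds because a semicontinuous family of subspaces of constant dimension is locally constant. For the last, $\Psi_x\in\QQ b_1^{\delta_g}$ for all $x\in\hE_g$, and some $\Psi_x$ is non-zero because $\Theta(\hE_g)\supset H_0(\cB)$.\qed

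\section{Type $A$, and strata that are not unions of sheets}\label{sec:A}

Let $G=SL_n$. Each stratum of $G$ contains exactly one unipotent class. If its Jordan type is $\lambda$, then $d_g=d(\lambda):=\sum(i-1)\lambda_i$ on the stratum, which also contains the semisimple elements whose eigenvalue multiplicities form the dual partition \cite{L15}. For $g\in\hG$, let $R$ be the integral closure of $\cO$ in $F[g]$. Multiplication by $g$ on $R/tR$ defines an element $\bar g\in SL_n(\CC)$, up to conjugacy.

\begin{theorem}\label{thm:A}
For $G=SL_n$ we have $\hH_g=\cH_{\bar g}$. So $g,g'\in\hG$ lie in the same stratum if and only if $\delta_g=\delta_{g'}$ and $\bar g,\bar g'$ lie in the same stratum of $G$. The strata of $\hG$ are indexed by the pair $((n),0)$ and by the pairs $(\lambda,\delta)$ with $\lambda\ne(n)$ a partition of $n$ and $\delta\ge d(\lambda)$.
\end{theorem}
\pf The matrix of $g$ in a basis of $R$ is a lift of $\bar g$ with the same characteristic polynomial as $g$. So $\hH_g\supset\cH_{\bar g}$ and $\delta_g\geq d_{\bar g}$.

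For the other inclusion, \eqref{eq:pieces} and the analogous decomposition of $\cB_{\bar g}$ let us treat the eigenvalues of $\bar g$ one at a time. So we assume that $\gamma=g-1$ is topologically nilpotent. Then $\Fl_g$ consists of chains of $\gamma$-stable lattices $L_0\supset L_1\supset\cdots\supset L_n=tL_0$, and $H^*(\cB)$ is generated by the $y_i=c_1(L_{i-1}/L_i)$. Put $n_s=\dim R/(t,\gamma^s)$. By \cite{Ta}, the annihilator of $\cH_{\bar g}$ is the ideal generated by the elementary symmetric functions of degree greater than $n_s-s$ in any $n-s$ of the $y_i$, for $0<s<n$. By Theorem \ref{thm:main}(1), $\hH_g$ is $W$-stable. So it suffices to show that these functions of $y_{s+1},\ldots,y_n$ vanish on every projective subvariety of $\Fl_g$.

Since $R$ is a product of discrete valuation rings, the ideal $(t,\gamma^s)$ is generated by $h=t+c\gamma^s$ for general $c\in\CC$. So $L_0/hL_0$ is a vector bundle of rank ${\rm val}(\det h)=n_s$. If $L'$ is a fixed, sufficiently small $\gamma$-stable lattice, then
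$$[L_0/hL_0]=[L_0/hL']-[hL_0/hL']=[L_0/hL']-[L_0/L']=[L'/hL'] .$$
So this bundle has trivial Chern classes. As $\gamma$ is nilpotent on $L_0/L_s$, we have $hL_0\subset L_s$. The bundle $L_s/hL_0$ has rank $n_s-s$ and total Chern class $\prod_{i\le s}(1+y_i)^{-1}=\prod_{i>s}(1+y_i)$. This gives the required vanishing.

It remains to see which pairs occur. If $\bar g$ is regular, then $R=\cO[g]$ and $\delta_g=0$ by \eqref{eq:dim}. If $g$ is diagonal with entries $g_i$, then $\bar g=g(0)$ and $\delta_g=\sum_{i<j}{\rm val}(g_i-g_j)$. For $\lambda\neq(n)$ this takes every value $\geq d(\lambda)$.\qed

We return to an arbitrary simple $G$, and show that $\dim\hE_g$ cannot be omitted in Corollary \ref{cor:main}(3).

\begin{theorem}\label{thm:sheets}
All strata of $\hG$ are unions of sheets if and only if $G=SL_2$.
\end{theorem}
\pf For $SL_2$ the strata are the level sets of $\delta$, by Theorem \ref{thm:A}. For the other groups we give a holomorphic family $g_\varepsilon\in\hG$ over a small disc, on which $\delta$ is constant and $\hH$ is not. Such a family is Zariski irreducible, so it lies in a sheet. That sheet then meets two strata, and the one which is dense in it is not a union of sheets.

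Assume $G\ne Sp_4$. There is a semisimple $z\in G$ whose centralizer has type $A_2$: a Levi subgroup, or $SL_3$ in $G_2$. Let $\gamma_\varepsilon\in\mathfrak{sl}_3(\cO)\subset\mathfrak g^z(\cO)$ be the traceless part of the companion matrix of
$$y^3-(t^2+\varepsilon y)^2,$$
and let $g_\varepsilon=z\exp\gamma_\varepsilon$. For $\varepsilon\neq0$ the roots lie in $\cO$. One is a unit, and the other two vanish at $t=0$ and differ by an element of valuation $3$. For $\varepsilon=0$ they are the conjugates of $t^{4/3}$. By \eqref{eq:dim}, $\delta=3$ in both cases. For $\varepsilon\ne0$ the group $G^s$ in \eqref{eq:pieces} has semisimple rank one, so $\hH_{g_\varepsilon}$ vanishes above degree $2$. On the other hand $\gamma_0$ is conjugate to an element of $t\,\mathfrak{sl}_3(\cO)$. So $\hH_{g_0}$ contains $\cH_z$, which is non-zero in degree $6$.

For $G=Sp_4$, let $g_\varepsilon=\exp\gamma_\varepsilon$, where $\gamma_\varepsilon$ lies in the Kostant section and has characteristic polynomial $y^4+(\varepsilon+t)y^2+t^4$. For $\varepsilon\ne0$ the eigenvalues lie in $\cO$ and have valuations $0$ and $2$. For $\varepsilon=0$ they have valuations $1/2$ and $3/2$. By \eqref{eq:dim}, $\delta=2$ in both cases. As before, $\hH_{g_\varepsilon}$ vanishes above degree $2$ for $\varepsilon\neq0$. But $\gamma_0$ is conjugate to an element of $\mathfrak{sl}_2(\cO)\oplus t\,\mathfrak{sl}_2(\cO)$. So $g_0$ is conjugate to a lift of a transvection, whose Springer fiber is a surface, and $\hH_{g_0}$ is non-zero in degree $4$.\qed

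\begin{remark}\label{rk:G2}{\rm
In contrast with Theorem \ref{thm:A}, the space $\hH_g$ need not be a sum of spaces $\cH_h$ with $h\in G$. Let $G=G_2$, with short simple root $\alpha_1$ and highest root $\theta$, and let $g=\exp(e_\theta+te_{-\alpha_1}+te_{-\alpha_2})$. All root valuations equal $5/6$, so $\delta_g=4$. The three affine roots involved have height $5$, while the elements below $w=s_2s_0s_2s_1$ have inversions of height at most $3$. So the Schubert variety $X_w$ lies in $\Fl_g$.

Now $X_w$ is a $\PP^1$-bundle over the flag variety of $SL_3$. By Weyl's dimension formula, a class $y\in H^2(\Fl)$ of degree $k_i$ on the lines of type $i$ satisfies
$$\int_{X_w}e^y=\frac12\int_0^{k_1}k_0(k_2+x)(k_0+k_2+x)\,dx .$$
The class lies in $H^2(\cB)$ when $k_0+k_1+2k_2=0$. For $(k_0,k_1,k_2)=(-1,1,0)$ the integral is $1/12$. So the top degree of $\hH_g$ is $8$. No $h\in G_2$ has $d_h=4$, since no conjugacy class of $G_2$ has dimension $4$.}
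\end{remark}

\begin{thebibliography}{99}

\bibitem{Be}{\sc R. Bezrukavnikov,} {\em The dimension of the fixed point set on affine flag manifolds,} Math. Res. Lett. 3, 185--189 (1996).

\bibitem{BK}{\sc W. Borho, H. Kraft,} {\em \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen,} Comment. Math. Helv. 54, 61--104 (1979).

\bibitem{BM}{\sc W. Borho, R. MacPherson,} {\em Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes,} C. R. Acad. Sci. Paris 292, 707--710 (1981).

\bibitem{C15}{\sc G. Carnovale,} {\em Lusztig's partition and sheets,} with an appendix by M. Bulois, arXiv:1307.8302.

\bibitem{C20}{\sc G. Carnovale,} {\em Lusztig's strata are locally closed,} Arch. Math. 115, 23--26 (2020).

\bibitem{CE}{\sc G. Carnovale, F. Esposito,} {\em On sheets of conjugacy classes in good characteristic,} Int. Math. Res. Not. 2012(4), 810--828.

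\bibitem{dCHM}{\sc M. A. de Cataldo, T. Hausel, L. Migliorini,} {\em Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$,} Ann. of Math. 175, 1329--1407 (2012); arXiv:1004.1420.

\bibitem{CG}{\sc N. Chriss, V. Ginzburg,} {\em Representation Theory and Complex Geometry,} Birkh\"auser (1997).

\bibitem{Ch}{\sc A. Chua,} {\em Minimal reduction type and affine Springer fibers,} arXiv:2504.05113.

\bibitem{CC}{\sc M. Costa Cesari,} {\em Jordan classes and Lusztig strata in disconnected reductive groups,} arXiv:2209.05215.

\bibitem{Ka}{\sc S. Kato,} {\em A homological study of Green polynomials,} Ann. Sci. \'Ec. Norm. Sup\'er. 48, 1035--1074 (2015).

\bibitem{KL}{\sc D. Kazhdan, G. Lusztig,} {\em Fixed point varieties on affine flag manifolds,} Israel J. Math. 62, 129--168 (1988).

\bibitem{KT}{\sc O. Kivinen, C.-C. Tsai,} {\em Shalika germs for tamely ramified elements in $GL_n$,} arXiv:2209.02509.

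\bibitem{L86}{\sc G. Lusztig,} {\em Character sheaves V,} Adv. Math. 61, 103--155 (1986).

\bibitem{L12}{\sc G. Lusztig,} {\em On the cleanness of cuspidal character sheaves,} Mosc. Math. J. 12, 621--631 (2012).

\bibitem{L15}{\sc G. Lusztig,} {\em On conjugacy classes in a reductive group,} in Representations of Reductive Groups, Progr. Math. 312, Birkh\"auser (2015); arXiv:1305.7168.

\bibitem{Ngo}{\sc B. C. Ng\^o,} {\em Le lemme fondamental pour les alg\`ebres de Lie,} Publ. Math. IH\'ES 111, 1--169 (2010).

\bibitem{OY}{\sc A. Oblomkov, Z. Yun,} {\em Geometric representations of graded and rational Cherednik algebras,} Adv. Math. 292, 601--706 (2016).

\bibitem{PS}{\sc A. Pressley, G. Segal,} {\em Loop Groups,} Oxford University Press (1986).

\bibitem{St}{\sc R. Steinberg,} {\em Regular elements of semisimple algebraic groups,} Publ. Math. IH\'ES 25, 49--80 (1965).

\bibitem{Ta}{\sc T. Tanisaki,} {\em Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups,} T\^ohoku Math. J. 34, 575--585 (1982).

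\bibitem{Y1}{\sc Z. Yun,} {\em Global Springer theory,} Adv. Math. 228, 266--328 (2011).

\bibitem{Y3}{\sc Z. Yun,} {\em Towards a global Springer theory III: Endoscopy and Langlands duality,} arXiv:0904.3372; see also {\em Langlands duality and global Springer theory,} Compos. Math. 148, 835--867 (2012).

\bibitem{Y26}{\sc Z. Yun,} {\em Perverse filtration on the cohomology of affine Springer fibers,} arXiv:2606.01507.

\end{thebibliography}
\end{document}
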